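\documentclass[12pt,aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\hh{{\mathfrak h}}

\begin{document}
\title{Closed form one-body density matrix of a harmonically confined ideal gas with arbitrary permutation symmetry in $d$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-temperature one-body density matrix and Wigner function of a $d$-dimensional, harmonically trapped ideal gas are derived from the $N$-body Gibbs state, for particles of arbitrary permutation symmetry. No distribution function is assumed, and different orbitals need not be independently occupied. At any $N$ and $T$, the occupation numbers are shown to be exactly a positive superposition of the functions $1/(e^{\epsilon/T}-t)$, with the values of $t$ fixed by the corners of the Young diagram. Keeping one term per corner gives a closed form. For any statistics allowing at most $p$ particles per orbital, its relative error in trace norm is at most $C_d\,p\,(1+\ln T)/T$, uniformly in $N$, where $T\geq 1$ is measured in units of the smallest trap quantum. As an application, we show that no ideal gas can approach the Gentile distribution, or the Haldane distribution with $0<g<1$, even in the thermodynamic limit. The Haldane distribution with $g\geq 1$ can be approached.
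\end{abstract}

\maketitle

\section{Introduction}

In 1940, G.~Gentile~\cite{gentile} proposed to relax the Pauli principle by letting each orbital hold up to $1/\alpha$ particles. With $y=e^{(\mu-\epsilon)/T}$, the mean occupancy in this Gentile exclusion statistics (GES) is
\beq\label{ges}
n_G(y)=\frac{y}{1-y}-\frac{w\,y^w}{1-y^w}~,\qquad w=1+\frac1\alpha~.
\eeq
Half a century later, Haldane~\cite{haldane} introduced fractional exclusion statistics (FES), whose distribution is~\cite{wu}
\beq\label{fes}
n_H(y)=\frac{v}{1+gv}~,\qquad y=v(1+v)^{g-1}~.
\eeq
Both families reduce to bosons at $\alpha=g=0$, and to fermions at $\alpha=g=1$.

MacDonald and van Zyl~\cite{mvz} obtained closed expressions for the one-body density matrix (ODM) and Wigner function of a $d$-dimensional trapped gas, into which any such distribution may be inserted. The distribution is an input to their theory. One is thus left to ask what it should be for a given kind of particle, and whether a given choice corresponds to a many-body state at all.

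These questions have a natural setting. A position space ODM requires that all one-body operators act on the $N$-particle states, and not only the occupation numbers of the trap. If they act with their usual commutation relations, then the $N$-particle space is~\cite{messiah,poly}
\beq\label{hilbert}
{\cal H}_N=\bigoplus_{\lambda} m_\lambda V_\lambda~.
\eeq
Here $\lambda$ runs over Young diagrams with $N$ boxes, $V_\lambda$ is the corresponding irreducible representation of the unitary group of the single particle space, and $m_\lambda\geq0$ is a multiplicity. By an {\em ideal gas} we shall mean any statistical mixture of the Gibbs states of a one-body Hamiltonian in the spaces $V_\lambda$. This includes bosons and fermions with any internal states, Green's parastatistics~\cite{green}, and the statistics of Refs.~\cite{dakic,wang}. At most $p$ particles can share an orbital precisely when the diagrams have at most $p$ columns.

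The partition function in $V_\lambda$ is a Schur function~\cite{chaturvedi,poly}. Parastatistics in particular has been studied in detail, both for given energy levels~\cite{stoilova} and in the infinite volume limit~\cite{tamura}. Polychronakos~\cite{poly,poly2} found that the exact GES and FES partition functions require negative weights, while noting that FES is intended only as a macroscopic description. The closest work to ours is that of Medina S\'anchez and Daki\'c~\cite{dakic}. They assumed that the grand partition function is exactly a product over orbitals, and used total positivity~\cite{thoma} to show that it then consists of Fermi-like and Bose-like factors. That assumption fails for parastatistics, for a single diagram, and even for ordinary fermions at fixed $N$. Very recently, Reuvers~\cite{reuvers} has studied the constraints which a permutation symmetry places on the one-particle marginals of general, non-thermal states.

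Our objective is to calculate the thermal ODM for {\em every} ideal gas, at finite $N$ and with no factorization assumption. In Sec.~II we derive an exact expansion with positive weights, together with a sum rule which bounds those weights. In Sec.~III the sum rule is used to reduce the expansion to a closed form with a uniform error bound. Section~IV applies the results to GES and FES, and Sec.~V contains our conclusions.

\section{Finite temperature one-body density matrix and Wigner function}

We set $k_B=\hbar=m=1$, take the smallest trap frequency to be unity, and measure energies from the single particle ground state. The orbitals $|k\rangle$ span the single particle space $\hh$, and have energies $\epsilon_k$ and Boltzmann factors $x_k=e^{-\epsilon_k/T}\leq1$. We write
\beq
X=\sum_k x_k|k\rangle\langle k|~,\qquad e_{kl}=|k\rangle\langle l|~,\qquad E_{kl}=\sum_{j=1}^N e^{(j)}_{kl}~,\qquad N_k=E_{kk}~,
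\eeq
where the superscript labels the particle. Subsections A and B use nothing about the trap except that $\Tr X<\infty$.

\subsection{Corners of the Young diagram}

Fix a diagram $\lambda$, and let $P_\lambda$ project $\hh^{\otimes N}$ onto the tensors of symmetry type $\lambda$. The Gibbs state is
\beq
\langle A\rangle=\frac{\Tr (P_\lambda X^{\otimes N}A)}{\Tr (P_\lambda X^{\otimes N})}~.
\eeq
It is invariant under single particle unitaries commuting with $X$. The ODM is therefore $\sum_k n_k|k\rangle\langle k|$, where $n_k=\langle N_k\rangle$ depends only on $\epsilon_k$.

To find $n_k$, we single out particle $N$ by means of the Jucys--Murphy operator
\beq
J=\sum_{j<N}(jN)~,
\eeq
in which $(jN)$ exchanges particles $j$ and $N$. Its spectrum is well known~\cite{ov}. A {\em corner} of $\lambda$ is a box whose removal leaves a diagram, and its {\em content} $c$ is its column number minus its row number. In the representation $\lambda$ of the permutation group, of dimension $f^\lambda$, the eigenvalues of $J$ are the contents of the corners. The multiplicity of $c$ is $f^{\lambda-c}$, where $\lambda-c$ denotes the diagram with that corner removed. The probability of finding $J=c$ is thus
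\beq\label{pc}
p_c=f^{\lambda-c}/f^\lambda~,
\eeq
which is Kerov's co-transition probability~\cite{kerov}.

Let $\Pi_c$ project onto the tensors of type $\lambda$ with $J=c$. Being a linear combination of permutations, it commutes with $X^{\otimes N}$ and with every $E_{kl}$. We define $Z_c=\Tr(\Pi_cX^{\otimes N})$, $\langle A\rangle_c=\Tr(\Pi_cX^{\otimes N}A)/Z_c$, and
\beq
a_k=\langle e^{(N)}_{kk}\rangle_c~,\qquad q_k=\langle e^{(N)}_{kk}N_k\rangle_c~.
\eeq
These depend on $c$ and $\epsilon_k$ only, and $\sum_ka_k=1$. Since the full Gibbs state is permutation invariant,
\beq\label{avg}
n_k=N\sum_cp_c\,a_k~,\qquad \langle N_k^2\rangle=N\sum_cp_c\,q_k~.
\eeq

\subsection{Exact occupation numbers}

We fix a corner $c$, and for the moment keep only the $M\geq N$ orbitals lying below an energy cutoff.

The key step is to adjoin one {\em empty} orbital $|*\rangle$, with $X|*\rangle=0$. On the enlarged $N$-particle space, put
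\beq
D=\frac{1}{Z_c}\,X^{\otimes(N-1)}\otimes|*\rangle\langle *|~,\qquad B_k=E_{*k}E_{k*}~,\qquad (A,B)=\Tr(DA^\dagger\Pi_cB)~.
\eeq
As $D\geq0$ and $\Pi_c\geq0$, the form $(A,B)$ is a positive semidefinite inner product. Sums over $k$ and $l$ will never include $*$.

We now evaluate the Gram matrix of the $B_k$. On the range of $D$, only particle $N$ occupies $|*\rangle$, so that
\beq
E_{l*}DE_{*k}=\frac{X^{\otimes(N-1)}\otimes e_{lk}}{Z_c}=\frac{X^{\otimes N}e^{(N)}_{lk}}{x_lZ_c}~.
\eeq
Moreover, $E_{k*}E_{*l}=E_{kl}$ on states in which $|*\rangle$ is empty. Cyclicity of the trace then gives
\beq\label{gram1}
(1,B_k)=\frac{a_k}{x_k}~,\qquad (B_k,B_l)=\frac{1}{x_l}\langle e^{(N)}_{lk}E_{kl}\rangle_c~.
\eeq
In particular, $(B_k,B_k)=q_k/x_k$. From $E_{kl}X^{\otimes N}=(x_l/x_k)X^{\otimes N}E_{kl}$ we also have $\langle E_{kl}A\rangle_c=(x_k/x_l)\langle AE_{kl}\rangle_c$ for any $A$. Taking $A=e^{(N)}_{lk}$, for which $[E_{kl},A]=e^{(N)}_{kk}-e^{(N)}_{ll}$, we find
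\beq\label{gram2}
(B_k,B_l)=\frac{a_k-a_l}{x_k-x_l}~,\qquad x_k\neq x_l~.
\eeq

The $B_k$ also obey a linear relation. For $\psi\in\hh^{\otimes(N-1)}$,
\beq
B_k\,\psi\otimes|*\rangle=E_{*k}\,\psi\otimes|k\rangle=\Big(1+\sum_{j<N}(jN)\,e_{kk}^{(j)}\Big)\,\psi\otimes|*\rangle~.
\eeq
Summing over $k$ yields $\sum_k(B_k-1)D=JD$. Since $\Pi_cJ=c\,\Pi_c$, it follows that for any $A$,
\beq\label{linear}
\sum_l(A,B_l)=(M+c)\,(A,1)~.
\eeq

Let $m$ label the distinct energy levels, with degeneracies $G_m$, and let $K_{mm'}$ be the Gram matrix of the level averages $G_m^{-1}\sum_{k\in m}B_k$. It is positive semidefinite. By Eqs.~(\ref{gram1})--(\ref{linear}) and the triangle inequality,
\beq\label{K}
K_{mm'}=\frac{a_m-a_{m'}}{x_m-x_{m'}}\quad(m\neq m')~,\qquad
\sum_{m'}G_{m'}K_{mm'}=(M+c)\frac{a_m}{x_m}~,\qquad K_{mm}\leq\frac{q_m}{x_m}~.
\eeq

This matrix can be diagonalized explicitly, as a quadratic form. Consider the equation
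\beq\label{root}
\phi(t)\equiv\sum_k\frac{t\,x_k}{1-t\,x_k}=c~.
\eeq
The function $\phi$ increases between its poles, and tends to $-M<c$ as $t\to-\infty$. There is accordingly one root $t_0<1$, and one root $t_r>1$ ($r=1,2,\ldots$) between each pair of consecutive poles. We thus have as many roots as levels. For $r\neq r'$,
\beq
\sum_k\frac{x_k}{(1-t_rx_k)(1-t_{r'}x_k)}=\frac{\phi(t_r)-\phi(t_{r'})}{t_r-t_{r'}}=0~,
\eeq
while for $r=r'$ the sum is $\phi'(t_r)$. The vectors with components $1/(1-t_rx_m)$ therefore form an orthogonal basis for the weight $G_mx_m$. Expanding $a_m/x_m$ in this basis,
\beq\label{expand}
a_k=\sum_r\frac{\nu_r\,x_k}{1-t_rx_k}~,\qquad \nu_r=\frac{1}{\phi'(t_r)}\sum_k\frac{a_k}{1-t_rx_k}~.
\eeq
We claim that
\beq\label{Kdiag}
K_{mm'}=\sum_r\frac{\nu_r}{(1-t_rx_m)(1-t_rx_{m'})}~.
\eeq
For $m\neq m'$, this follows on taking divided differences of Eq.~(\ref{expand}). Because $\sum_{m'}G_{m'}/(1-t_rx_{m'})=M+c$, the two sides also have the same weighted row sums. Their diagonal elements must then agree as well, which proves the claim.

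Now $K$ is positive semidefinite, and the vectors appearing in Eq.~(\ref{Kdiag}) are linearly independent. Together with the last relation in Eq.~(\ref{K}), this gives
\beq\label{sumrule}
\nu_r\geq0~,\qquad \sum_r\frac{\nu_r\,x_k}{(1-t_rx_k)^2}\leq q_k~.
\eeq
As a simple illustration, two fermions in two orbitals with $x_k=1$ and $1/4$ have $c=-1$ and $a_k=q_k=1/2$. The roots are $-2$ and $2$, the weights are $9/4$ and $1/4$, and the sum rule holds with equality.

It remains to remove the cutoff. The truncated Gibbs states converge in trace norm, so the $a_k$ converge in $\ell^1$, and each $q_k$, $t_r$ and $\nu_r$ converges. Equation (\ref{sumrule}) then survives by Fatou's lemma.

The expansion (\ref{expand}) survives too. Let $\xi_m=\sqrt{G_mx_m}$. For $c\neq0$, the vectors $\xi_m/(1-t_rx_m)$ are the eigenvectors of the compact self-adjoint operator ${\rm diag}(x_m)+c^{-1}|\xi\rangle\langle\xi|$. For $c=0$, they are $\xi$ itself and the eigenvectors of the compression of ${\rm diag}(x_m)$ to $\xi^\perp$. Neither operator has a kernel, since $\xi_m/x_m$ is not square summable, and so the vectors are complete. Finally, $a_k/x_k\leq(\Tr X)^{N-1}/Z_c$ is bounded, and hence square summable with the weight $x_k$.

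Combining the corners by means of Eq.~(\ref{avg}), we arrive at our first main result. {\em For every diagram $\lambda$ and every $T>0$,}
\beq\label{exact}
n_k=\int\frac{d\nu(t)}{e^{\epsilon_k/T}-t}~,\qquad \int\frac{x_k\,d\nu(t)}{(1-tx_k)^2}\leq\langle N_k^2\rangle~,
\eeq
{\em where $\nu$ is the positive measure which places the weight $Np_c\nu_r$ at each root $t_r$ of $\phi(t)=c$, for each corner $c$.}

\subsection{One-body density matrix and Wigner function}

In the isotropic trap the levels are $\epsilon=0,1,2,\ldots$, and we write $n(\epsilon)$ for the occupation of one orbital. The kernel of any function of the oscillator Hamiltonian is given by the Laguerre expansion of Refs.~\cite{shea,mvz}. In terms of the center-of-mass and relative coordinates, $r$ and $s$, the ODM is
\beq\label{odm}
\rho^{(d)}(r,s;T)=\frac{e^{-r^2-s^2/4}}{\pi^{d/2}}\sum_{i,j=0}^\infty(-1)^iL_i^{d/2-1}(2r^2)\,L_j^{d/2-1}(s^2/2)\;n(i+j)~.
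\eeq
Its Fourier transform in $s$, simplified with the Laguerre addition formula, is the Wigner function at momentum $P$, {\it viz.,}
\beq\label{wig}
W^{(d)}(r,P;T)=2^de^{-r^2-P^2}\sum_{m=0}^\infty(-1)^mL_m^{d-1}(2r^2+2P^2)\;n(m)~.
\eeq
With $n$ taken from Eq.~(\ref{exact}), these are exact $N$-body results for any permutation symmetry. A general ideal gas is obtained by averaging over $\lambda$.

\section{Finite temperature results}

The weights $\nu_r$ still involve the $N$-body state. We now show that they can be eliminated. A root $t_r>1$ always lies close to poles of $\phi$, and the sum rule then forces its weight to be small. In this section the harmonic trap may be anisotropic.

\subsection{Closed form distribution}

Let $t_c<1$ denote the root $t_0$ belonging to the corner $c$. Keeping only this root, and fixing its weight by normalization, we define
\beq\label{closed}
\tilde n(\epsilon)=\sum_{c}\frac{Np_c}{\zeta_c}\,\frac{1}{e^{\epsilon/T}-t_c}~,\qquad
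\zeta_c=\sum_k\frac{1}{e^{\epsilon_k/T}-t_c}~,\qquad t_c\,\zeta_c=c~.
\eeq
A corner below the diagonal of the diagram thus contributes a multiple of the Fermi distribution for $|c|$ particles. A corner above the diagonal contributes a multiple of the Bose distribution for $c$ particles, and one on the diagonal a Boltzmann distribution.

The coefficients are elementary. Let the columns have heights $h_1\geq\cdots\geq h_p$, and put $\ell_i=h_i+p-i$. Frobenius' formula, $f^\lambda=N!\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$, gives for the last box of column $i$
\beq\label{frob}
c=p-\ell_i~,\qquad Np_c=\ell_i\prod_{j\neq i}\Big(1-\frac{1}{\ell_i-\ell_j}\Big)~,
\eeq
where the product vanishes if that box is not a corner. For example, $p$ columns of equal height $h>p$ give $N/(h-p)$ times the Fermi distribution for $h-p$ particles.

\subsection{Error bound}

We will prove that {\em for every diagram $\lambda$ and every $T\geq1$,}
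\beq\label{bound}
\sum_k|n_k-\tilde n(\epsilon_k)|\leq C_d\,\kappa\,\frac{1+\ln T}{T}\sum_k\langle N_k^2\rangle~,\qquad
\kappa=\max\Big\{1,\ \max_c\frac{1}{1-t_c}\Big\}~.
\eeq
Here and below, $C_d$ denotes a constant depending only on $d$. Both sides converge as the cutoff is removed, so we may work at a finite cutoff.

Fix a corner, and write $F_r(k)=x_k/(1-t_rx_k)$. For $r\geq1$ we introduce
\beq
\Delta_r(k)=F_r(k)-\frac{t_0}{t_r}F_0(k)=\sigma_k\,F_r(k)~,\qquad \sigma_k=\frac{1-t_0/t_r}{1-t_0x_k}>0~.
\eeq
Equation (\ref{root}) implies $\sum_k\Delta_r(k)=0$. Since also $\sum_ka_k=1$, the expansion (\ref{expand}) becomes
\beq\label{diff}
a_k-\frac{F_0(k)}{\zeta_c}=\sum_{r\geq1}\nu_r\,\Delta_r(k)~.
\eeq
Summing Eq.~(\ref{sumrule}) over $k$ gives $\sum_r\nu_r\phi'(t_r)\leq\sum_kq_k$. In view of Eqs.~(\ref{avg}) and (\ref{diff}), and the positivity of the $\nu_r$, it is then sufficient to show that
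\beq\label{goal}
\sum_k|\Delta_r(k)|\leq C_d\,\kappa\,\frac{1+\ln T}{T}\,\phi'(t_r)~,\qquad r\geq1~.
\eeq

Put $t_r=e^{E/T}$, so that $E>0$ lies between two levels, and let $u_k=|\epsilon_k-E|/T$. The function $\Delta_r$ is negative below $E$, positive above $E$, and has zero sum. Hence
\beq\label{S}
S\equiv\frac{t_r}{2}\sum_k|\Delta_r(k)|=\sum_{\epsilon_k<E}\frac{\sigma_k}{1-e^{-u_k}}=\sum_{\epsilon_k>E}\frac{\sigma_k}{e^{u_k}-1}~,
\eeq
and we are free to estimate whichever sum is more convenient. It is to be compared with
\beq\label{R}
R\equiv t_r\phi'(t_r)=\sum_k\frac{e^{u_k}}{(e^{u_k}-1)^2}~.
\eeq

Let $G(E)$ be the number of orbitals with energy in $(E-1,E]$. One trap frequency is unity, so $G(E)$ equals the number of states of the other $d-1$ oscillators with energy at most $E$. It is therefore nondecreasing. It also obeys $G(bE)\leq b^{d-1}G(E)$ for integer $b\geq1$, as is seen on dividing each quantum number by $b$ and rounding down. The orbitals counted by $G(E)$ have $u_k\leq1/T\leq1$, whence
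\beq\label{Rlow}
R\geq0.9\,T^2\,G(E)~.
\eeq

In each of the three cases below, $\sigma_k\leq2\kappa$ throughout the sum that we use. A term with $|\epsilon_k-E|\leq1$ is then at most $2\kappa(e^{u_k}-1)\leq4\kappa/T$ times the corresponding term of $R$. These near terms contribute at most $4\kappa R/T$ to $S$. The remaining terms, $S_{\rm far}$, are grouped into windows of unit width at distances $j=1,2,\ldots$ from $E$.

(i) Suppose $t_0/t_r\leq-1$. For $\epsilon_k<E$ we have $x_k=e^{u_k}/t_r$, and so $\sigma_k\leq2e^{-u_k}$. The first sum in Eq.~(\ref{S}) gives
\beq
S_{\rm far}\leq2\,G(E)\sum_{j\geq1}\frac{1}{e^{j/T}-1}~.
\eeq

(ii) Suppose $E\leq T$. For $\epsilon_k<E$ we have $\sigma_k\leq1$ if $t_0\leq0$, and $\sigma_k\leq\kappa$ if $t_0>0$. Only windows with $j\leq T$ contain orbitals, and the first sum gives
\beq
S_{\rm far}\leq\kappa\,G(E)\sum_{1\leq j\leq T}\Big(1+\frac Tj\Big)~.
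\eeq

(iii) Suppose $t_0/t_r>-1$ and $E>T$. For $\epsilon_k>E$ we have $\sigma_k\leq2$ if $t_0\leq0$, and $\sigma_k\leq1$ if $t_0>0$. The $j$-th window holds at most $G(E+j+1)\leq(3+j/T)^{d-1}G(E)$ orbitals, and the second sum gives
\beq
S_{\rm far}\leq2\,G(E)\sum_{j\geq1}\frac{(3+j/T)^{d-1}}{e^{j/T}-1}~.
\eeq

In each case, splitting the sum at $j=T$ shows that $S_{\rm far}\leq C_d\,\kappa\,G(E)\,T(1+\ln T)$. By Eq.~(\ref{Rlow}), $S\leq C_d\,\kappa R\,(1+\ln T)/T$. This is Eq.~(\ref{goal}), and the proof of Eq.~(\ref{bound}) is complete.

\subsection{Exclusion statistics}

Suppose now that at most $p$ particles may occupy an orbital. Then $c\leq p-1$ and $\sum_k\langle N_k^2\rangle\leq pN$. For $c>0$, we have $t_c\leq c/\sum_kx_k\leq c/T$, so that $\kappa\leq2$ whenever $p\leq T/2$. When $p>T/2$, the left side of Eq.~(\ref{bound}) is trivially at most $2N\leq4pN/T$. We therefore obtain
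\beq\label{excl}
\frac1N\sum_k|n_k-\tilde n(\epsilon_k)|\leq C_d\;p\;\frac{1+\ln T}{T}~,\qquad T\geq1~.
\eeq
By the triangle inequality, the same bound holds for any mixture of such $N$-box diagrams, provided $\tilde n$ is averaged with the same weights.

Equations (\ref{closed}), (\ref{frob}) and (\ref{excl}) are our second main result. They give the ODM of every ideal gas obeying an exclusion principle, uniformly in the particle number, the shape of the diagram and the anisotropy of the trap. In the usual thermodynamic limit, $T\propto N^{1/d}$, the relative error is $O(pN^{-1/d}\ln N)$.

\subsection{Spatial density, momentum density and form factor}

The sum in Eq.~(\ref{excl}) is the trace norm of the error in the ODM. It therefore controls every bounded one-body observable. In particular, let $\tilde\rho^{(d)}(r;T)$ be the spatial density obtained by using $\tilde n$ in Eq.~(\ref{odm}) at $s=0$. Then
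\beq
\frac1N\int d^dr\,\big|\rho^{(d)}(r;T)-\tilde\rho^{(d)}(r;T)\big|\leq C_d\;p\;\frac{1+\ln T}{T}~.
\eeq
The momentum density obeys the same estimate, as does the form factor at every wave vector.

\section{Application}

Equation (\ref{exact}) also tells us which distributions may be inserted into Eqs.~(\ref{odm}) and (\ref{wig}) if these are to describe an ideal gas. Consider any sequence of ideal gases in the isotropic trap, with $T\to\infty$ and $\langle N^2\rangle\leq CT^{2d}$. The statistics may change along the sequence, $N$ may fluctuate, and no exclusion principle is imposed. We will show that, along a subsequence, the occupation numbers converge locally uniformly in $x=e^{-\epsilon/T}\in(0,1)$, and that {\em every limit has the form}
\beq\label{limit}
n(x)=\int_{(-\infty,1]}\frac{x\,d\nu(t)}{1-tx}~,\qquad \nu\geq0~.
\eeq

We first need a bound on $\langle N_k^2\rangle$. Take $l\neq k$ with $x_l\geq x_k$, and decompose the states into multiplets of the $U(2)$ which mixes these two orbitals. In a multiplet, $N_k+N_l=s$ is fixed, and $N_k$ takes each value $i,i+1,\ldots,s-i$ once, with the nonincreasing weight $(x_k/x_l)^{N_k}$. Such a distribution is a mixture of uniform distributions on ranges $i,\ldots,j$ with $i+j\leq s$. On each range, the mean of $N_k(N_k-1)-2N_k(s-N_k)$ is at most its value for $s=i+j$, which is
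\beq
\tfrac14\big[(j-i)(j-i+2)-(j+i)(j+i+2)\big]\leq0~.
\eeq
Thus $\langle N_k(N_k-1)\rangle\leq2\langle N_kN_l\rangle$. We sum this over the ${\cal N}_k$ other orbitals with $\epsilon_l\leq\epsilon_k$, and use the Schwarz inequality, to find
\beq
\langle N_k^2\rangle^{1/2}\leq1+2\langle N^2\rangle^{1/2}/{\cal N}_k~.
\eeq
Since ${\cal N}_k\geq\epsilon_k^d/d!$, the right side stays bounded when $x_k$ lies in a compact subset of $(0,1)$.

Next, consider the matrix $\int d\nu(t)\,(1-tx_m)^{-1}(1-tx_{m'})^{-1}$, formed from Eq.~(\ref{exact}) and averaged over $\lambda$. It is positive semidefinite, and its off-diagonal elements are $(n_m-n_{m'})/(x_m-x_{m'})$. Its diagonal elements, and hence all its elements, are locally bounded. The occupation numbers are therefore locally bounded and Lipschitz in $x$, uniformly in $T$, and a subsequence converges to a function $n(x)$. By bounded convergence,
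\beq\label{loew}
\int\!\!\int dx\,dx'\,f(x)f(x')\,\frac{n(x)-n(x')}{x-x'}\geq0
\eeq
for all real, continuous $f$ of compact support in $(0,1)$.

We now invoke Loewner's theorem~\cite{loewner}. It states that the following three properties of a real $C^1$ function on an interval are equivalent: all its matrices of divided differences, with derivatives on the diagonal, are positive semidefinite; it is operator monotone; it continues analytically to the upper half plane with nonnegative imaginary part.

Convolution with a narrow, smooth bump preserves Eq.~(\ref{loew}) on a slightly smaller interval. Concentrating $f$ near finitely many points then shows that the smoothed function has the first property. Operator monotonicity is preserved by pointwise limits, so $n$ is operator monotone. Furthermore, $\int_0^\infty n(e^{-u})u^{d-1}du<\infty$ by Fatou's lemma, and hence $n(0^+)=0$. The Nevanlinna representation of such a function~\cite{loewner} is
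\beq
n(x)=bx+\int\frac{x\,d\omega(z)}{z(z-x)}~,
\eeq
with $b\geq0$ and $\omega$ a positive measure on $(-\infty,0)\cup[1,\infty)$. Setting $t=1/z$, with $b$ as the weight at $t=0$, gives Eq.~(\ref{limit}).

There is also a converse, once a large spin degeneracy $g_s$ is divided out. Take a grand canonical mixture of ordinary Fermi species ($t_a<0$) and Bose species ($0<t_a<1$), with fugacities $|t_a|$. Its occupation divided by $g_s$ is Eq.~(\ref{limit}) with $\nu=g_s^{-1}\sum_a|t_a|\delta_{t_a}$. By truncating and discretizing $\nu$, any function of the form (\ref{limit}) can be approximated in this way, locally uniformly in $x$. The class (\ref{limit}) is closed under rescaling of $n$, so no choice of $g_s$ affects the negative conclusions below.

Let us now examine the two distributions compared in Ref.~\cite{mvz}. The variable $y$ is a positive multiple of $x$, and both distributions are real analytic for $y>0$. Agreement with Eq.~(\ref{limit}) on any interval of energies would therefore imply agreement throughout $0<x<1$.

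For GES with $0<\alpha<1$ we have $w>2$. Equation (\ref{ges}) then has a pole at $y=e^{2\pi i/w}$, which lies in the upper half plane, where Eq.~(\ref{limit}) is analytic. {\em No ideal gas approaches the Gentile distribution for $0<\alpha<1$.}

For FES, Lagrange inversion of Eq.~(\ref{fes}) gives
\beq\label{series}
n_H=\sum_{j\geq1}(-1)^{j-1}\binom{gj-1}{j-1}y^j=y+(1-2g)y^2+\tfrac12(1-3g)(2-3g)y^3+\cdots~.
\eeq
On the other hand, Eq.~(\ref{limit}) gives $n^{(j)}(x)/j!=\int t^{j-1}(1-tx)^{-j-1}d\nu$ for $j\geq1$, so that the Schwarz inequality requires $n'n'''/6-(n''/2)^2\geq0$. As $y\to0$, the same combination for FES tends to
\beq
\tfrac12(1-3g)(2-3g)-(1-2g)^2=\tfrac12\,g(g-1)~.
\eeq
{\em No ideal gas approaches the Haldane distribution for $0<g<1$.} This includes the values $g=1/2$ and $g=0.29$ used in Ref.~\cite{mvz}.

For $g>1$, the binomial coefficients in Eq.~(\ref{series}) are known to be moments of a positive measure~\cite{mlot,liu}, which we recall explicitly. We have $\binom{gj-1}{j-1}=g^{-1}\binom{gj}{j}$, and
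\beq
\binom{gj}{j}=\frac{1}{2\pi i}\oint\Big[\frac{(1+v)^g}{v}\Big]^j\frac{dv}{v}~.
\eeq
Choose the contour on which $\arg v=\theta$ and $\arg(1+v)=\theta/g$, with $|\theta|<\pi$. By the law of sines, the bracket there equals
\beq
\tau(\theta)=\frac{\sin^g|\theta|}{\sin(|\theta|/g)\,\sin^{g-1}(|\theta|-|\theta|/g)}>0~.
\eeq
The real part of $dv/v$ cancels by reflection symmetry, leaving $\binom{gj}{j}=\pi^{-1}\int_0^\pi\tau^jd\theta$. Summing the series for small $y$, and continuing analytically, we obtain
\beq\label{mix}
n_H=\frac{1}{\pi g}\int_0^\pi\frac{d\theta}{e^{(\epsilon-\mu)/T}/\tau(\theta)+1}~,\qquad g>1~.
\eeq
This is of the form (\ref{limit}). Inserting it into Eqs.~(\ref{odm}) and (\ref{wig}) expresses the FES density matrix and Wigner function as uniform averages of ideal Fermi ones, with chemical potentials $\mu+T\ln\tau(\theta)$. The Haldane distribution is thus a limit of ideal gases exactly when $g=0$ or $g\geq1$.

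\section{Closing Remarks and Conclusions}

We have derived the finite temperature ODM and Wigner function of a $d$-dimensional trapped ideal gas of arbitrary permutation symmetry. The distribution function, which had to be supplied in Ref.~\cite{mvz}, is here calculated from the $N$-body state. Equation (\ref{exact}) holds at every particle number and temperature, and Eq.~(\ref{closed}) reduces it to one Fermi, Bose or Boltzmann term for each corner of the Young diagram.

The appearance of these three types of term is familiar from Thoma's theorem on the infinite symmetric group~\cite{thoma}, for which Okounkov~\cite{okounkov} gave a spectral proof. What we have added is an exact positivity property and sum rule for a {\em finite} gas, and the resulting error bound. Neither requires the factorization assumed in Ref.~\cite{dakic}. They also show that the negative weights of GES and FES~\cite{poly,poly2} cannot be avoided, in the intermediate range, by asking only for macroscopic agreement.

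Some limitations should be noted. We have not optimized $C_d$, and we do not claim that the rate in Eq.~(\ref{excl}) is optimal. That estimate is useful for $T\gg p$, and Eq.~(\ref{bound}) deteriorates when a long row of the diagram Bose condenses, although Eq.~(\ref{exact}) remains valid in all cases. Finally, our results concern ideal gases only. They do not conflict with the appearance of FES in the Calogero--Sutherland model~\cite{murthy}, or for anyons in the lowest Landau level~\cite{ouvry}, neither of which is an ideal gas in the sense of Eq.~(\ref{hilbert}).

\begin{thebibliography}{99}

\bibitem{gentile}
G. Gentile, Nuovo Cim. {\bf 17}, 493 (1940).

\bibitem{haldane}
F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).

\bibitem{wu}
Y.-S. Wu, Phys. Rev. Lett. {\bf 73}, 922 (1994).

\bibitem{mvz}
Z. MacDonald and B. P. van Zyl, arXiv:1211.0926 (2012).

\bibitem{messiah}
A. M. L. Messiah and O. W. Greenberg, Phys. Rev. {\bf 136}, B248 (1964).

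\bibitem{poly}
A. P. Polychronakos, Nucl. Phys. B {\bf 474}, 529 (1996); arXiv:hep-th/9603179.

\bibitem{green}
H. S. Green, Phys. Rev. {\bf 90}, 270 (1953).

\bibitem{dakic}
N. Medina S\'anchez and B. Daki\'c, Quantum {\bf 8}, 1473 (2024); arXiv:2306.05919.

\bibitem{wang}
Z. Wang and K. R. A. Hazzard, Nature {\bf 637}, 314 (2025); arXiv:2607.26351 (2026).

\bibitem{chaturvedi}
S. Chaturvedi, Phys. Rev. E {\bf 54}, 1378 (1996).

\bibitem{stoilova}
N. I. Stoilova and J. Van der Jeugt, Phys. Lett. A {\bf 384}, 126421 (2020).

\bibitem{tamura}
H. Tamura and K. R. Ito, J. Math. Phys. {\bf 48}, 023301 (2007).

\bibitem{poly2}
A. P. Polychronakos, Phys. Lett. B {\bf 365}, 202 (1996).

\bibitem{thoma}
A. Edrei, J. Analyse Math. {\bf 2}, 104 (1952); E. Thoma, Math. Z. {\bf 85}, 40 (1964).

\bibitem{reuvers}
R. Reuvers, arXiv:2609.33498 (2026).

\bibitem{ov}
A. Okounkov and A. Vershik, Selecta Math. (N.S.) {\bf 2}, 581 (1996).

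\bibitem{kerov}
S. V. Kerov, Funct. Anal. Appl. {\bf 27}, 104 (1993); {\bf 34}, 41 (2000).

\bibitem{shea}
P. Shea and B. P. van Zyl, J. Phys. A: Math. Theor. {\bf 40}, 10589 (2007).

\bibitem{loewner}
K. L\"owner, Math. Z. {\bf 38}, 177 (1934); B. Simon, {\em Loewner's Theorem on Monotone Matrix Functions} (Springer, Cham, 2019).

\bibitem{mlot}
W. M{\l}otkowski and K. A. Penson, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 17}, 1450014 (2014).

\bibitem{liu}
J.-G. Liu and R. L. Pego, Trans. Amer. Math. Soc. {\bf 368}, 8499 (2016).

\bibitem{okounkov}
A. Okounkov, arXiv:math/9803037 (1998).

\bibitem{murthy}
M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. {\bf 73}, 3331 (1994).

\bibitem{ouvry}
A. Dasni\`eres de Veigy and S. Ouvry, Phys. Rev. Lett. {\bf 72}, 600 (1994).

\end{thebibliography}
\end{document}
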